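\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbf R}
\newcommand{\no}{\mathbf N}
\newcommand{\zo}{\mathbf Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
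\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Bound states in resonant time-periodic magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a charged particle in the plane, subject to a static potential and a homogeneous time-periodic magnetic field in parametric resonance.
Without the potential there are no bound states.
We show that a decaying potential can create them.
The result covers the Coulomb potential of either sign, as well as compactly supported potentials of any finite smoothness.
For each such potential we construct resonant fields whose Floquet operators have arbitrarily many eigenfunctions, with eigenvalues embedded in the essential spectrum.
The field can be taken arbitrarily close to a constant, and its classical monodromy matrix can be prescribed.
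\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hamiltonian of a charged particle in the plane, in a static potential $V$ and a homogeneous perpendicular magnetic field $B(t)$, is
\begin{equation}\label{eq:ham}
H_B(t) = \frac12 \Big( D_1 + \frac{B(t)}2 x_2 \Big)^2 + \frac12 \Big( D_2 - \frac{B(t)}2 x_1 \Big)^2 + V(x), \quad x \in \ro^2,
\end{equation}
where $D_j = -i \partial_j$.
We assume that $B$ has period $T$, and write $U_B(t)$ for the propagator from time $0$ to time $t$.
The bound states are the eigenfunctions of the Floquet operator $U_B(T)$, cf. \cite{Enss}.

When $V = 0$ the classical motion, seen in a rotating frame, obeys Hill's equation
\begin{equation}\label{eq:hill}
\ddot \zeta + \tfrac14 B(t)^2 \zeta = 0.
\end{equation}
Let $M_B \in \SL(2,\ro)$ be its monodromy matrix, which maps $(\zeta(0),\dot\zeta(0))$ to $(\zeta(T),\dot\zeta(T))$.
The field is called \emph{resonant} if
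\begin{equation}\label{eq:resonant}
|\tr M_B| > 2.
\end{equation}
In this case almost all solutions of \eqref{eq:hill} have exponentially growing amplitude, and for $V=0$ the Floquet operator has purely absolutely continuous spectrum, cf. \cite{Hagedorn}.

The scattering theory of \eqref{eq:ham} goes back to Korotyaev \cite{Korotyaev}.
For resonant pulsed fields Adachi and Kawamoto \cite{Adachi} proved asymptotic completeness for potentials that decay like an arbitrarily small power of $|x|$.
Kawamoto \cite{Kawamoto} developed a Mourre theory for more general periodic fields.
These works describe the continuous part of the dynamics.
They leave open whether this is the whole dynamics, that is, whether a resonant field ionizes every state of a decaying static potential.
As far as we know there is neither a general proof of the absence of bound states, nor an example of one.
A bound state has to avoid infinitely many open channels at once, so one may well expect that there are none.

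We show that bound states do occur, already for the planar hydrogen atom.
Let $V$ be one of the potentials
\begin{equation}\label{eq:examples}
\frac{c}{|x|}, \qquad \frac{c \, e^{-|x|}}{|x|}, \qquad c \, (1+|x|)^{-\delta}, \qquad c \, |x|^{2p-1} \chi(x),
\end{equation}
where $c \in \ro \setminus 0$, $\delta > 0$, $p \geqs 1$ is an integer, and $\chi \in C_c^\infty(\ro^2)$ is real and radial with $\chi(0) \neq 0$.
More generally $V$ may be any potential that is admissible in the sense of Definition \ref{def:admissible}.
Let $\psi_0, \psi_1, \dots$ be the radial eigenfunctions of \eqref{eq:ham} in a constant field $B_0 > 0$, where $B_0$ avoids a countable set.
Given $N$, $k$ and \emph{any} $M \in \SL(2,\ro)$, we find a periodic field $B$, as close to $B_0$ in $C^k$ as we wish, such that
\begin{equation}\label{eq:main0}
M_B = M \qquad \text{and} \qquad U_B(T) \psi_l = e^{i \theta_l} \psi_l, \quad 0 \leqs l < N,
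\end{equation}
for some $\theta_l \in \ro$.
In particular $B$ may be resonant, with an arbitrarily large Floquet multiplier.

The mechanism can be seen at first order in $B - B_0$.
The classical instability is produced by the Fourier component of $B - B_0$ at the frequency $B_0$.
The transitions out of $\psi_l$ are produced by the components at the differences of the energy levels.
The potential moves these differences away from $B_0$, so the second kind of components can be removed while the first is kept.
The work lies in making all transition amplitudes vanish exactly.

The paper is organized as follows.
Section \ref{sec:prelim} introduces the potentials and records some facts on Laguerre functions.
In Section \ref{sec:constant} we determine the decay of the matrix elements of a potential in the basis $(\psi_n)$.
The rate is dictated by the singularity at the origin.
Section \ref{sec:generic} shows that the required non-degeneracy conditions hold for all but countably many $B_0$.
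Section \ref{sec:fourier} treats the spaces of functions of time in which we solve the equation.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, which gives \eqref{eq:main0}.
In Section \ref{sec:embedded} we check that under \eqref{eq:resonant} the essential spectrum of $U_B(T)$ is the whole unit circle, so that the eigenvalues are embedded.

We finish by indicating the origin of the tools.
We regard $B$ as a control, and combine a trigonometric moment problem with the implicit function theorem.
This is the scheme of Beauchard and Laurent \cite{BeauchardLaurent} for the Schr\"odinger equation on an interval, extended to several states in \cite{Morancey,MoranceyNersesyan}.
Their theorems do not apply here, since the control multiplies $|x|^2$, which is as strong as the Hamiltonian itself, and since the classical monodromy has to be controlled as well.
We remove this term by the classical lens transform \cite{Lewis,Carles}, which has been used in control theory in \cite{Beauchard,BeauchardPozzoli}.
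Without a magnetic field, time-dependent potentials that fail to ionize were found in \cite{Costin,Miller}.

\section{Preliminaries}\label{sec:prelim}

We set $\no = \{0,1,2,\dots\}$, $\eabs{\tau} = (1+\tau^2)^{1/2}$ and $r = |x|$, and identify a radial function on $\ro^2$ with a function of $r$.
The notation $f \lesssim g$ means $f \leqs C g$ for a constant $C$.
The inner product and the norm of $L^2(\ro^2)$ are $(\cdot,\cdot)$ and $\| \cdot \|$, and $\cL(X,X')$ is the space of bounded operators from $X$ to $X'$.
For $\kappa > 0$ we put
\begin{equation}\label{eq:sum}
\Sigma_\kappa(\tau) = \sum_{j \in \no} \eabs{j}^{-\kappa} \eabs{\tau - 2j}^{-1}, \quad \tau \in \ro.
\end{equation}
By H\"older's inequality the tails of this series are uniformly small.
Hence $\Sigma_\kappa$ is bounded, and $\Sigma_\kappa(\tau) \to 0$ as $|\tau| \to \infty$.

\subsection{Potentials and propagators}

\begin{defn}\label{def:admissible}
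A real radial function $V$ on $\ro^2 \setminus 0$ is \emph{admissible} if
\begin{enumerate}[\rm (i)]
\item $r V(r) \in C^\infty([0,\infty))$;
\item for some $0 < \delta \leqs 1$ we have $|V^{(j)}(r)| \leqs C_j r^{-\delta-j}$ for $r \geqs 1$ and $j \in \no$;
\item the expansion $V(r) \sim \sum_{j \geqs -1} c_j r^j$ at $r = 0$ contains an odd power.
\end{enumerate}
\end{defn}

Given (i), condition (iii) says that $V$ does not extend to a smooth function on $\ro^2$.
All potentials in \eqref{eq:examples} are admissible.

We fix an admissible $V$.
Let $c \, r^{2p-1}$, with $c \neq 0$ and $p \in \no$, be the first odd term in its expansion, and set
\begin{equation*}
\sigma = p + \tfrac12, \qquad G = (r^{-1} + r^{-\delta})^{1/2}, \qquad \cD V = 2 V + r V'.
\end{equation*}
Let $\cV$ be the Fr\'echet space of functions $W$ that satisfy (i) and (ii), with the same $\delta$, and whose expansion has no odd power below $r^{2p-1}$.
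The map $\rho \mapsto \rho^2 V(\rho \, \cdot)$ is smooth from $(0,\infty)$ to $\cV$, and its derivative at $\rho = 1$ is $\cD V$.

Every $W \in \cV$ satisfies $|W| \lesssim G^2$.
Subtract from $W$ the even terms of degree less than $2p-1$ in its expansion, and multiply the result by a cutoff function that equals one near the origin and vanishes for $r \geqs 1$.
Calling the product $W_2$, we get
\begin{equation}\label{eq:split}
W = W_1 + W_2, \qquad |W_2^{(j)}(r)| \lesssim r^{2p-1-j}, \quad j \in \no,
\end{equation}
where $W_1 \in C^\infty(\ro^2)$ is bounded together with all its derivatives.
All these bounds are controlled by seminorms of $W$ in $\cV$.

Let $Q^j$ be the Shubin--Sobolev space of all $f$ such that $x^\alpha D^\beta f \in L^2$ for $|\alpha + \beta| \leqs j$, and let $Q^{-1}$ be the dual of $Q^1$.
The function $G^2$ is form bounded with respect to $-\Delta$ with relative bound zero.
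For $b > 0$ the operator
\begin{equation*}
H[b] = \tfrac12 ( -\Delta + b^2 r^2) + V
\end{equation*}
is therefore self-adjoint, with form domain $Q^1$ and compact resolvent.

We write $b(t) = B(t)/2$, and always assume that $b$ is positive and of class $C^2$.
By Kisy\'nski's theorem \cite{Kisynski} the equation
\begin{equation}\label{eq:schr}
i \partial_t \psi = H[b(t)] \psi
\end{equation}
has a unitary propagator, and data in $Q^1$ give solutions in $C(\ro;Q^1) \cap C^1(\ro;Q^{-1})$.
By a solution we always mean one in this class.
Solutions are unique, since their $L^2$ norm is constant.

We have $H_B(t) = H[b(t)] - b(t) (x_1 D_2 - x_2 D_1)$, and the two terms commute.
Thus $U_B(t)$ is the propagator of \eqref{eq:schr} followed by a rotation, and the two agree on radial functions.
\emph{From now on all function spaces on $\ro^2$ consist of radial functions.}
The eigenvalues $E_0 < E_1 < \cdots$ of $H[b]$ are then simple, because the radial equation is in the limit point case at infinity.
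We denote by $\psi_n$ real normalized eigenfunctions.

\begin{rem}\label{rem:scaling}
A dilation transforms $H[b]$ into $b \, ( H_0 + \rho^2 V(\rho \, \cdot) )$, where $\rho = b^{-1/2}$ and $H_0 = \frac12(-\Delta + r^2)$.
The potential $\rho^2 V(\rho \, \cdot)$ is admissible with the same $p$, and $\cD$ commutes with this scaling.
After rescaling time we may therefore assume that a given reference value of $b$ equals one.
We write $H = H[1] = H_0 + V$.
\end{rem}

\begin{lem}\label{lem:domains}
For integers $0 \leqs j \leqs 2p+1$ the domain of $|H|^{j/2}$ is $Q^j$, with equivalent norms.
\end{lem}

\begin{proof}
This is clear for $j \leqs 1$.
Let $2 \leqs j \leqs 2p+1$, and suppose that the claim holds for smaller indices.
Then $f$ belongs to the domain of $|H|^{j/2}$ if and only if $f \in Q^{j-1}$ and $Hf \in Q^{j-2}$.
By \eqref{eq:split} the derivatives of $V$ of order at most $2p-1$ are bounded, so $V f \in Q^{j-2}$ for $f \in Q^{j-1}$.
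The condition is thus equivalent to $H_0 f \in Q^{j-2}$, that is, to $f \in Q^j$.
\end{proof}

\subsection{Laguerre functions}

Let $L_n$ be the Laguerre polynomials and $\ell_n(z) = L_n(z) e^{-z/2}$.
The functions $\fy_n = \pi^{-1/2} \ell_n(r^2)$ form an orthonormal basis, and $H_0 \fy_n = (2n+1) \fy_n$.
By \cite[(7.21.3) and Theorem~8.1.3]{Szego}
\begin{equation}\label{eq:mehler}
|\fy_n| \leqs \pi^{-1/2}, \qquad \lim_{n \to \infty} \fy_n \big( r / \sqrt{4n} \, \big) = \pi^{-1/2} J_0(r),
\end{equation}
where $J_0$ is the Bessel function and the convergence is locally uniform.

\begin{lem}\label{lem:laguerre}
Let $d_{nl} = (r^{2p-1} \fy_l, \fy_n)$ and $\eta = \delta/5$. Then:
\begin{enumerate}[\rm (i)]
\item $d_{nl} \neq 0$ for all $n,l \in \no$;
\item the sequences $d_{nn}$ and $\Delta_n = d_{n+1,n+1} - d_{nn}$ are strictly monotone;
\item $\| G \fy_n \| \lesssim \eabs{n}^{-\eta}$.
\end{enumerate}
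\end{lem}

\begin{proof}
With $\alpha = p - \frac12$ we have $d_{nl} = \int_0^\infty z^\alpha \ell_n \ell_l \, \dd z$.
The generating function of the Laguerre polynomials gives
\begin{equation}\label{eq:generating}
\sum_{n,l} d_{nl} X^n Y^l = \Gamma(\alpha+1) (1-X)^\alpha (1-Y)^\alpha (1-XY)^{-\alpha-1}.
\end{equation}
We also use the identities
\begin{equation*}
(n+1) \ell_{n+1} = z \ell_n' + (n+1-\tfrac z2) \ell_n, \quad
n \ell_{n-1} = - z \ell_n' + (n - \tfrac z2) \ell_n, \quad
(z \ell_n')' = (\tfrac z4 - n - \tfrac12) \ell_n,
\end{equation*}
which imply
\begin{equation*}
\big( z^2 (\ell_n \ell_l)' \big)' = (n+1)(l+1) (\ell_{n+1} \ell_{l+1} - \ell_n \ell_l) - n l (\ell_n \ell_l - \ell_{n-1} \ell_{l-1}).
\end{equation*}
Multiply by $z^\alpha$ and integrate by parts twice.
With $\mu = \alpha(\alpha+1) = p^2 - \frac14$ this gives
\begin{equation}\label{eq:recursion}
(n+1)(l+1) (d_{n+1,l+1} - d_{nl}) = n l (d_{nl} - d_{n-1,l-1}) + \mu \, d_{nl}.
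\end{equation}

(i) If $p = 0$ all coefficients in \eqref{eq:generating} are positive.
If $p \geqs 1$ then $\mu > 0$, and $d_{j0} \neq 0$ by \eqref{eq:generating}, since $\alpha$ is not an integer.
By \eqref{eq:recursion} and induction, $d_{j+l,l}/d_{j0}$ is then positive and increasing in $l$.

(ii) Since $d_{nn} > 0$, it follows from \eqref{eq:recursion} that every $\Delta_n$ has the sign of $\mu \neq 0$.
Subtracting two consecutive diagonal cases of \eqref{eq:recursion} we get
\begin{equation*}
(n+2)^2 (\Delta_{n+1} - \Delta_n) = n^2 (\Delta_n - \Delta_{n-1}) + (\mu - 2) \Delta_n.
\end{equation*}
Hence every $\Delta_{n+1} - \Delta_n$ has the sign of $\mu (\mu-2) \neq 0$.

(iii) Formula \eqref{eq:generating} with $\alpha = -\frac12$ shows that
\begin{equation*}
I_n := (r^{-1} \fy_n, \fy_n) \lesssim \sum_{j=0}^n \eabs{j}^{-1/2} \eabs{n-j}^{-1} \lesssim \eabs{n}^{-1/2} \log(n+2).
\end{equation*}
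By Jensen's inequality $\| G \fy_n \|^2 \leqs I_n + I_n^\delta$.
\end{proof}

\section{Eigenfunctions and matrix elements in a constant field}\label{sec:constant}

In this section $b = 1$.
We first compare the eigenfunctions of $H$ with those of $H_0$.

\begin{lem}\label{lem:compare}
We have $E_n = 2n+1+o(1)$ and $\| G \psi_n \| \lesssim \eabs{n}^{-\eta}$.
The functions $\psi_n$ are continuous and uniformly bounded, and with a suitable choice of signs $\| \psi_n - \fy_n \|_{L^\infty} \to 0$.
\end{lem}

\begin{proof}
Suppose $(H_0 + \theta V) f = E f$, where $0 \leqs \theta \leqs 1$ and $f = \sum f_j \fy_j \in Q^1 \setminus 0$.
By Lemma \ref{lem:laguerre} (iii)
\begin{equation}\label{eq:coeff}
|E - 2j - 1| \, |f_j| = \theta \, |(V f, \fy_j)| \lesssim \eabs{j}^{-\eta} \| G f \|.
\end{equation}
If the distance from $E$ to the odd integers is at least $\ep$, we obtain
\begin{equation*}
\| G f \| \leqs \sum_j |f_j| \, \| G \fy_j \| \leqs C_\ep \Sigma_{2\eta}(E) \| G f \|,
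\end{equation*}
which is impossible for large $E$.
The eigenvalue of index $n$ depends continuously on $\theta$, and equals $2n+1$ for $\theta = 0$.
Thus $E_n = 2n+1+o(1)$.

Now take $\theta = 1$ and $f = \psi_n$.
By \eqref{eq:coeff} we have $\sum |f_j| < \infty$, so $\psi_n$ is bounded and continuous.
For large $n$ we get more precisely
\begin{equation*}
\sum_{j \neq n} |f_j| \lesssim \Sigma_\eta(E_n) \| G \psi_n \|,
\qquad
\| G \psi_n \| \leqs \| G \fy_n \| + C \sum_{j \neq n} |f_j|.
\end{equation*}
Since $\Sigma_\eta(E_n) \to 0$, it follows that $\| G \psi_n \| \lesssim \eabs{n}^{-\eta}$ and $\sum_{j \neq n} |f_j| \to 0$.
We choose the sign so that $f_n \to 1$, and use the first part of \eqref{eq:mehler}.
\end{proof}

Let $\cE$ be the Fr\'echet space of Schwartz functions of $r \in [0,\infty)$ whose Taylor series at zero has no odd power below $r^{2p+1}$.
A splitting like \eqref{eq:split} shows that $\cE \subseteq Q^{2p+1}$ continuously.

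\begin{lem}\label{lem:regular}
We have $\psi_n \in \cE$ and $\psi_n(0) \neq 0$. Moreover
\begin{equation}\label{eq:derivatives}
|\psi_n^{(j)}(r)| \leqs C_j \big( \eabs{n}^{1/2} + r^{-1} \big)^j, \quad 0 < r \leqs 1, \quad j, n \in \no.
\end{equation}
\end{lem}

\begin{proof}
The eigenvalue equation reads $(r \psi_n')' = q_n \psi_n$, where $q_n = r^3 + 2 r V - 2 E_n r$ is smooth on $[0,\infty)$.
Hence $r \psi_n'$ has a limit at zero, which vanishes since $\psi_n$ is bounded. Thus
\begin{equation*}
\psi_n'(r) = \int_0^1 (q_n \psi_n)(\theta r) \, \dd \theta.
\end{equation*}
By iteration $\psi_n$ is smooth on $[0,\infty)$, and by Gronwall's inequality $\psi_n(0) \neq 0$.
The Taylor series of $q_n$ has no even power below $r^{2p}$.
Comparing coefficients in the equation, we see by induction that the Taylor series of $\psi_n$ has no odd power below $r^{2p+1}$.

If we cut off $\psi_n$ near the origin we get a function $f$ such that $(H_0 + \widetilde V - E_n) f \in C_c^\infty$, where $\widetilde V$ is smooth and bounded with bounded derivatives.
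Therefore $f \in Q^j$ for all $j$, and $\psi_n \in \cE$.

Finally let $\Lambda = \eabs{n}^{1/2} + r^{-1}$, and rescale the interval $[r, r + \Lambda^{-1}]$ to unit length.
The equation $\psi_n'' + r^{-1} \psi_n' = r^{-1} q_n \psi_n$ then has coefficients that are bounded with all derivatives, uniformly in $n$ and $r \leqs 1$.
As $\psi_n$ is uniformly bounded, so are the derivatives of the rescaled solution. This is \eqref{eq:derivatives}.
\end{proof}

The next estimate is the basis of the proof of Theorem \ref{thm:main}.
Both the exact power of $m$ and the small gain in $n$ will be needed.

\begin{prop}\label{prop:upper}
Let $\kappa = \eta/(2p+2)$. There is a continuous seminorm $C(W)$ on $\cV$ such that
\begin{equation}\label{eq:upper}
|(W \psi_n, \psi_m)| \leqs C(W) \, \eabs{m}^{-\sigma} \eabs{n}^{\sigma - \kappa}, \quad m,n \in \no.
\end{equation}
\end{prop}

\begin{proof}
From $|W| \lesssim G^2$ and Lemma \ref{lem:compare} we get
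\begin{equation}\label{eq:crude}
|(W \psi_n, \psi_m)| \lesssim \eabs{n}^{-\eta}.
\end{equation}
This proves \eqref{eq:upper} when $m \leqs n$ and when $m$ is bounded.
We may thus assume $m > n$ and $E_m \geqs m$. We split $W$ as in \eqref{eq:split}.

Let $f$ be in the domain of $H^{p+1}$.
By Lemma \ref{lem:domains} we have $f \in Q^{2p+1}$ and $H f \in Q^{2p}$, so
\begin{equation*}
H (W_1 f) = W_1 H f + [H_0, W_1] f \in Q^{2p}.
\end{equation*}
Hence $W_1$ is bounded on the domain of $H^{p+1}$, and
\begin{equation}\label{eq:W1}
|(W_1 \psi_n, \psi_m)| \lesssim ( \eabs{n}/m )^{p+1}.
\end{equation}

Pick $\vartheta \in C_c^\infty((\frac12,2))$ such that $\sum_{j \in \zo} \vartheta(2^{-j} r) = 1$ for $r > 0$.
Set $W_{2,h} = \vartheta(r/h) W_2$ for $h > 0$, which is zero for $h \geqs 2$.
The function $W_{2,h} \psi_n$ is smooth and supported in an annulus of area $O(h^2)$.
By \eqref{eq:split} and \eqref{eq:derivatives}
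\begin{equation*}
\| H^j (W_{2,h} \psi_n) \|_{L^1} \lesssim h^{2\sigma} ( \eabs{n} + h^{-2} )^j, \quad j \in \no.
\end{equation*}
We use this for $j = 0$ and $j = p+1$.
Since $\psi_m = E_m^{-j} H^j \psi_m$ is uniformly bounded, we obtain
\begin{equation}\label{eq:dyadic}
|(W_{2,h} \psi_n, \psi_m)| \lesssim h^{2\sigma} \Big( \min \big( 1, (h^2 m)^{-p-1} \big) + ( \eabs{n}/m )^{p+1} \Big).
\end{equation}
The sum of the right hand side over dyadic $h < 2$ is $O( m^{-\sigma} + (\eabs{n}/m)^{p+1} )$.
Together with \eqref{eq:crude} and \eqref{eq:W1} this gives
\begin{equation*}
|(W \psi_n, \psi_m)| \lesssim m^{-\sigma} + \min \big( \eabs{n}^{-\eta}, ( \eabs{n}/m )^{p+1} \big).
\end{equation*}
The minimum is at most the geometric mean with weights $1/(2p+2)$ and $\sigma/(p+1)$, which is $m^{-\sigma} \eabs{n}^{\sigma-\kappa}$.
As $\kappa < \sigma$ the proof is complete.
\end{proof}

For $W = \cD V$ the rate in $m$ is attained.

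\begin{prop}\label{prop:lower}
For each $l \in \no$ the sequence $m^\sigma (\cD V \psi_l, \psi_m)$ has a nonzero limit as $m \to \infty$.
\end{prop}

\begin{proof}
Split $W = \cD V$ as in \eqref{eq:split}. Then $W_2(r) = (2p+1) c \, r^{2p-1} (1 + O(r))$.
By \eqref{eq:W1} the term $W_1$ does not contribute to the limit.

Write $W_2 = \sum_{j \in \zo} W_{2,h_j}$ with $h_j = 2^j (4m)^{-1/2}$.
For fixed $l$, \eqref{eq:dyadic} gives
\begin{equation*}
(4m)^\sigma |(W_{2,h_j} \psi_l, \psi_m)| \lesssim \min ( 2^{2 \sigma j}, 2^{-j} ).
\end{equation*}
We substitute $x = (4m)^{-1/2} y$ in each term, and use \eqref{eq:mehler}, Lemma \ref{lem:compare} and dominated convergence.
It follows that $(4m)^\sigma (W_2 \psi_l, \psi_m)$ tends to
\begin{equation*}
(2p+1) c \, \pi^{-1/2} \psi_l(0) \sum_{j \in \zo} \int_{\ro^2} \vartheta(2^{-j} |y|) \, |y|^{2p-1} e^{-i y \cdot \xi} \, \dd y,
\end{equation*}
where $\xi$ is any unit vector.
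As a function of $\xi$ the series converges in $\mathscr S'(\ro^2)$, and locally uniformly for $\xi \neq 0$.
Its sum is therefore the Fourier transform of $|y|^{2p-1}$, whose value at $|\xi| = 1$ is
$2^{2p+1} \pi \, \Gamma(\frac12 + p)/\Gamma(\frac12 - p) \neq 0$.
Finally $\psi_l(0) \neq 0$ by Lemma \ref{lem:regular}.
\end{proof}

\section{Non-degenerate field strengths}\label{sec:generic}

Here we let $b$ vary, and $E_n$, $\psi_n$ refer to $H[b]$.

\begin{prop}\label{prop:generic}
There is a countable set $\cN \subseteq (0,\infty)$ such that for $b \notin \cN$:
\begin{enumerate}[\rm (i)]
\item $(\cD V \psi_l, \psi_n) \neq 0$ for all $n > l$;
\item the numbers $E_n - E_l$, $n > l$, are pairwise distinct;
\item $E_n - E_l \notin 2 b \zo$ for all $n > l$.
\end{enumerate}
\end{prop}

\begin{proof}
The operators $H[b]$ form an analytic family of type (B) with simple eigenvalues \cite[Chapter~VII]{Kato}.
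Hence $E_n$ and, with suitable signs, $\psi_n \in Q^1$ are real analytic in $b > 0$.
The three conditions ask that countably many analytic functions do not vanish at $b$.
It suffices to show that none of them is identically zero, and for this we let $\rho = b^{-1/2} \to 0$.

By Remark \ref{rem:scaling} the numbers $E_n/b$ are the eigenvalues of $K_\rho = H_0 + \rho^2 V(\rho \, \cdot)$.
Let $\Psi_n$ be the normalized eigenfunctions of $K_\rho$.
The operators $\rho^2 V(\rho \, \cdot)$ and $\rho^2 (\cD V)(\rho \, \cdot)$ are $O(\rho)$ in $\cL(Q^1,Q^{-1})$.
In particular $E_n/b \to 2n+1$. Uniformly for $r > 0$ we have
\begin{equation}\label{eq:taylor}
\rho^2 V(\rho r) = \sum_{j=0}^{p-1} c_{2j} \rho^{2j+2} r^{2j} + c \, \rho^{2p+1} r^{2p-1} + O(\rho^{2p+2} r^{2p}).
\end{equation}

Apply the Rayleigh--Schr\"odinger recursion, up to order $\rho^{2p}$, to the perturbation of $H_0$ by the sum in \eqref{eq:taylor}.
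It produces polynomials $e_n$ and $\Phi_n$ in $\rho^2$, with constant terms $2n+1$ and $\fy_n$.
The coefficients of $\Phi_n$ are finite linear combinations of the $\fy_j$, we have $\| \Phi_n \| = 1 + O(\rho^{2p+2})$, and
\begin{equation}\label{eq:quasimode}
(K_\rho - e_n) \Phi_n = c \, \rho^{2p+1} r^{2p-1} \fy_n + O(\rho^{2p+2}) \quad \text{in } Q^{-1}.
\end{equation}
The other eigenvalues of $K_\rho$ stay away from $e_n$.
Hence, up to a sign, $\Psi_n = \Phi_n + O(\rho^{2p+1})$ in $Q^1$.
Pairing \eqref{eq:quasimode} with $\Psi_n$, and using the analogue of \eqref{eq:taylor} for $\cD V$, we obtain
\begin{align*}
b^{-1} E_n & = e_n + c \, d_{nn} \, \rho^{2p+1} + O(\rho^{2p+2}), \\
\pm b^{-1} (\cD V \psi_l, \psi_n) & = f_{nl} + (2p+1) c \, d_{nl} \, \rho^{2p+1} + O(\rho^{2p+2}),
\end{align*}
where $f_{nl}$ is a polynomial in $\rho^2$.

We now look at the coefficient of the odd power $\rho^{2p+1}$ and use Lemma \ref{lem:laguerre}.
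Since $d_{nl} \neq 0$, the function in (i) is not identically zero.
Since $d_{nn} \neq d_{ll}$, the function $(E_n - E_l)/b$ is not constant, which settles (iii).
If $E_n - E_l = E_{n'} - E_{l'}$ for all $b$, then
\begin{equation*}
n - l = n' - l', \qquad d_{nn} - d_{ll} = d_{n'n'} - d_{l'l'}.
\end{equation*}
The strict monotonicity of $(\Delta_j)$ forces $l = l'$ and $n = n'$, which settles (ii).
\end{proof}

\section{Fourier--Lebesgue spaces and a moment problem}\label{sec:fourier}

For functions of a time variable $s$ we use the Fourier transform
\begin{equation*}
\wh f(\tau) = \int_\ro e^{i s \tau} f(s) \, \dd s.
\end{equation*}
Let $X$ be a Banach space and let $\nu \geqs 2$ be an integer.
We denote by $\cA_\nu(X)$ the Banach space of inverse Fourier transforms of continuous functions $\wh f : \ro \to X$ such that
\begin{equation*}
\| f \|_{\cA_\nu} = \sup_{\tau \in \ro} \, \eabs{\tau}^\nu \| \wh f(\tau) \|_X < \infty.
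\end{equation*}
Its elements have bounded continuous derivatives up to order $\nu - 2$, and it contains the Sobolev space $W^{\nu,1}(\ro;X)$.
Since $\eabs{\cdot}^{-\nu} * \eabs{\cdot}^{-\nu} \lesssim \eabs{\cdot}^{-\nu}$, the pointwise product is a bounded map
\begin{equation}\label{eq:product}
\cA_\nu(\cL(X,X')) \times \cA_\nu(X) \to \cA_\nu(X').
\end{equation}
For a compact interval $K$ we let $\cA_{\nu,K}$ be the space of real-valued functions in $\cA_\nu(\mathbf C)$ with support in $K$.

\begin{lem}\label{lem:composition}
Let $\nu \geqs 3$, $\Phi \in C^\infty(\ro;X)$ and $\Phi(0) = 0$.
Then $f \mapsto \Phi \circ f$ is a $C^1$ map from $\cA_{\nu,K}$ to $\cA_\nu(X)$, and its derivative at zero is $f \mapsto f \, \Phi'(0)$.
\end{lem}

\begin{proof}
We have $\cA_{\nu,K} \subseteq W^{\nu-1,2}(\ro)$, because $\eabs{\cdot}^{-1} \in L^2$.
Let $\chi \in C_c^\infty(\ro)$ equal one on $K$.
When we differentiate $\Phi \circ f$ or $\chi \, \Phi' \circ f$ at most $\nu-1$ times, the derivative $f^{(\nu-1)} \in L^2$ occurs linearly, and all other derivatives of $f$ are bounded.
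Hence both functions depend in a $C^1$ way on $f$, as elements of $W^{\nu-1,1}(\ro;X) \subseteq \cA_{\nu-1}(X)$.
By \eqref{eq:product} the same holds in $\cA_{\nu-1}(X)$ for
\begin{equation*}
(\Phi \circ f)' = ( \chi \, \Phi' \circ f ) \, f'.
\end{equation*}
It remains to note that $\| g \|_{\cA_\nu}$ is equivalent to $\| g \|_{\cA_{\nu-1}} + \| g' \|_{\cA_{\nu-1}}$.
The derivative at zero is found by evaluation at each point $s$.
\end{proof}

Let $(\omega_\iota)_{\iota \in I}$ be a family of real numbers such that, for some $\gamma > 0$,
\begin{equation}\label{eq:separated}
\omega_\iota \geqs \gamma, \qquad |\omega_\iota - \omega_{\iota'}| \geqs \gamma \quad \text{if } \iota \neq \iota'.
\end{equation}
For $\mu > 0$ we write $\ell^\infty_\mu(I)$ for the space of complex families $z = (z_\iota)$ with finite norm $\sup_\iota \eabs{\omega_\iota}^\mu |z_\iota|$.
We regard it as a real Banach space.

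\begin{lem}\label{lem:moment}
Let $\nu \geqs 2$. If $S$ is large enough there is a bounded real linear map $P : \ell^\infty_\nu(I) \to \cA_{\nu,[S/2,3S/4]}$ such that
\begin{equation*}
\wh{Pz}(\omega_\iota) = z_\iota, \quad \iota \in I.
\end{equation*}
\end{lem}

\begin{proof}
Pick a real $\chi \in C_c^\infty((\frac12,\frac34))$ with integral one, let $S \geqs 1$, and set
\begin{equation*}
P_0 z(s) = \frac2S \, \chi \Big( \frac sS \Big) \operatorname{Re} \sum_{\iota \in I} z_\iota e^{-i \omega_\iota s}.
\end{equation*}
Then
\begin{equation*}
\wh{P_0 z}(\tau) = \sum_{\iota \in I} \Big( z_\iota \, \wh\chi \big( S(\tau - \omega_\iota) \big) + \overline{z_\iota} \, \wh\chi \big( S(\tau + \omega_\iota) \big) \Big).
\end{equation*}
The points $\pm \omega_\iota$ are $\gamma$-separated and $\wh\chi$ decays rapidly.
Peetre's inequality therefore shows that $P_0$ is bounded, and that
\begin{equation*}
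\eabs{\omega_\iota}^\nu \, | \wh{P_0 z}(\omega_\iota) - z_\iota |
\lesssim \| z \|_{\ell^\infty_\nu} \sum_{j \geqs 1} \eabs{j \gamma}^\nu (S j \gamma)^{-\nu-2}
\lesssim S^{-\nu-2} \| z \|_{\ell^\infty_\nu}.
\end{equation*}
For large $S$ the map $z \mapsto ( \wh{P_0 z}(\omega_\iota) )_\iota$ is thus invertible on $\ell^\infty_\nu(I)$.
We let $P$ be the composition of $P_0$ with its inverse.
\end{proof}

\section{Existence of bound states}\label{sec:main}

The lens transform \cite{Lewis,Carles} trades the time dependence of the field for a dilation of the potential.
Primes now denote derivatives with respect to $s$.

\begin{lem}\label{lem:lens}
Let $a \in C^4([0,S])$ satisfy $a > 0$ and $a + a'' > 0$. Define $t(s)$ and $b > 0$ by
\begin{equation}\label{eq:lens1}
t(s) = \int_0^s a(s_1)^{-2} \, \dd s_1, \qquad b(t(s))^2 = a^3 (a + a'').
\end{equation}
Then
\begin{equation}\label{eq:lens2}
\psi(t(s),x) = a \, e^{-\frac i2 a a' |x|^2} v(s, a x)
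\end{equation}
solves \eqref{eq:schr} if and only if
\begin{equation}\label{eq:lens3}
i \partial_s v = \big( H_0 + a^{-2} V(\cdot / a) \big) v.
\end{equation}
The solutions of $\ddot\zeta + b^2 \zeta = 0$ are given by
\begin{equation}\label{eq:lens4}
\zeta = \xi/a, \qquad \dot\zeta = a \xi' - a' \xi, \qquad \text{where } \xi'' + \xi = 0.
\end{equation}
\end{lem}

\begin{proof}
The generators of dilations and of multiplications by $e^{i \mu r^2}$ map $Q^1$ to $Q^{-1}$, so \eqref{eq:lens2} preserves our class of solutions.
Insert \eqref{eq:lens2} in \eqref{eq:schr}, and use $\partial_t = a^2 \partial_s$ and $y = a x$.
The terms $i a a' (v + y \cdot \nabla v)$ on the two sides cancel, and there remains
\begin{equation*}
i a^2 \partial_s v = - \tfrac12 a^2 \Delta v + \tfrac12 ( a^{-2} b^2 - a a'' ) |y|^2 v + V(y/a) v.
\end{equation*}
By \eqref{eq:lens1} this is \eqref{eq:lens3}.
Likewise \eqref{eq:lens4} gives $\ddot\zeta = - a^2 (a + a'') \xi = - b^2 \zeta$.
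\end{proof}

The constant field $b = 1$ is obtained from each of the functions
\begin{equation}\label{eq:alambda}
a_\lambda(s) = \big( e^{2\lambda} \cos^2 s + e^{-2\lambda} \sin^2 s \big)^{1/2}, \quad \lambda \in \ro,
\end{equation}
since $a_\lambda + a_\lambda'' = a_\lambda^{-3}$.
If $a$ starts as $a_\lambda$ and ends as $a_0 = 1$, then by \eqref{eq:lens4} the monodromy does not depend on the values of $a$ in between.
We use these values to control the quantum states.

\begin{thm}\label{thm:main}
Let $V$ be admissible, and let $B_0 > 0$ be such that $B_0/2$ is not in the countable set $\cN$ of Proposition \ref{prop:generic}.
Let $\psi_0, \psi_1, \dots$ be the radial eigenfunctions of $H[B_0/2]$.
For all integers $N \geqs 1$, $k \geqs 2$, all $\ep > 0$ and all $M \in \SL(2,\ro)$ there exist $T > 0$ and a positive $T$-periodic function $B \in C^k(\ro)$ such that:
\begin{enumerate}[\rm (i)]
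\item $\| B - B_0 \|_{C^k} < \ep$;
\item $M_B = M$;
\item $\psi_0, \dots, \psi_{N-1}$ are eigenfunctions of $U_B(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark \ref{rem:scaling} we may assume $B_0 = 2$. The scaling only conjugates $M$ by a fixed diagonal matrix.
In Steps 1--5 we treat $M = \diag(e^\lambda, e^{-\lambda})$ for small $\lambda$. Set $\nu = k+4$.

\medskip

\emph{Step 1. A family of fields.}
Let
\begin{equation*}
I = \{ (n,l) : \ 0 \leqs l < N, \ n > l \}, \qquad \omega_{nl} = E_n - E_l.
\end{equation*}
By Lemma \ref{lem:compare} we have, as $n, n' \to \infty$,
\begin{equation*}
\omega_{nl} - \omega_{n'l'} = 2(n - n') - (E_l - E_{l'}) + o(1).
\end{equation*}
Each bounded interval contains only finitely many of the $\omega_{nl}$.
Hence Proposition \ref{prop:generic} (ii) and (iii) imply \eqref{eq:separated}.
We fix a multiple $S$ of $2\pi$ so large that Lemma \ref{lem:moment} applies.

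Pick a real $\chi_1 \in C_c^\infty((-1,3))$ that equals one on $[0,2]$.
For $(\lambda,z)$ near zero in $\ro \times \ell^\infty_\nu(I)$ we set
\begin{equation}\label{eq:a}
a = 1 + \chi_1 (a_\lambda - 1) + P z.
\end{equation}
Then $a - 1 \in \cA_{\nu,[-1,S]}$ depends smoothly on $(\lambda,z)$ and vanishes at $(0,0)$.
Define $b$ on $[0,T]$, where $T = t(S)$, by \eqref{eq:lens1}.
We have $a = a_\lambda$ on $[0,2]$ and $a = 1$ on $[3S/4,S]$, so $b = 1$ near both ends of $[0,T]$.
Thus $b$ extends to a $T$-periodic function of class $C^k$, which tends to $1$ in $C^k$ as $(\lambda,z) \to 0$.

By \eqref{eq:lens4}, the pair $(\zeta,\dot\zeta)$ equals $(e^{-\lambda} \xi, e^\lambda \xi')$ at $s = 0$, and $(\xi,\xi')$ at $s = S$.
Since $\xi$ has period $2\pi$, the field $B = 2b$ satisfies
\begin{equation}\label{eq:monodromy}
M_B = \diag(e^\lambda, e^{-\lambda})
\end{equation}
for every $z$.

\medskip

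\emph{Step 2. An equation with a source.}
Let $0 \leqs l < N$, and let $v_l$ correspond to $U_B(t) \psi_l$ under \eqref{eq:lens2}.
Then $v_l(S) = U_B(T) \psi_l$.
For $0 \leqs s \leqs 2$ we have $b(t(s)) = 1$, and hence
\begin{equation}\label{eq:explicit}
v_l(s,y) = e^{-i E_l t(s)} \, a_\lambda^{-1} \exp \Big( \frac{i a_\lambda'}{2 a_\lambda} |y|^2 \Big) \psi_l(y/a_\lambda).
\end{equation}
By Lemma \ref{lem:regular} this is a smooth function of $(\lambda,s)$ with values in $\cE \subseteq Q^{2p+1}$. It does not depend on $z$.

Let $\chi_2 \in C^\infty(\ro)$ equal zero for $s \leqs \frac12$ and one for $s \geqs 1$, and set
\begin{equation*}
W(s) = a(s)^{-2} V(\cdot / a(s)) - V, \qquad F_l = i \chi_2' v_l.
\end{equation*}
By \eqref{eq:lens3} the function $w_l = \chi_2 v_l$ solves
\begin{equation}\label{eq:source}
i \partial_s w_l = H w_l + W w_l + F_l \quad \text{for } s \leqs S, \qquad w_l = 0 \quad \text{for } s \leqs -1.
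\end{equation}
It is the only solution, since the difference of two solutions has constant norm.

\medskip

\emph{Step 3. Solution in weighted spaces.}
We identify $f \in Q^{-1}$ with the sequence $f_n = (f,\psi_n)$, and introduce the sequence spaces $Y$ and $Z$ with norms
\begin{equation*}
\| f \|_Y = \sup_{n} \, \eabs{n}^\sigma |f_n|, \qquad \| f \|_Z = \sum_n \eabs{n}^{\sigma - \kappa} |f_n|.
\end{equation*}
Lemma \ref{lem:domains} gives $Q^{2p+1} \subseteq Y$.
Hence $e^{-s} F_l \in \cA_\nu(Y)$ depends smoothly on $\lambda$.
Proposition \ref{prop:upper} says that multiplication defines a continuous linear map $\cV \to \cL(Z,Y)$.
We apply Lemma \ref{lem:composition} to a function $\Phi$ that equals $(1+\xi)^{-2} V(\cdot/(1+\xi)) - V$ for $|\xi| \leqs \frac12$.
It follows that $W \in \cA_\nu(\cL(Z,Y))$ is a $C^1$ function of $(\lambda,z)$.
At $(0,0)$ it vanishes, and its derivative with respect to $z$ is
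\begin{equation}\label{eq:dW}
z \mapsto - (Pz) \, \cD V.
\end{equation}

Let $\cR$ be the Fourier multiplier with symbol $(\tau + i - H)^{-1}$, that is,
\begin{equation}\label{eq:R}
(\cR g)_n(s) = - i \int_{-\infty}^s e^{-(1 + i E_n)(s - s_1)} g_n(s_1) \, \dd s_1.
\end{equation}
As $E_n = 2n + O(1)$, we have
\begin{equation*}
\| (\tau + i - H)^{-1} \|_{\cL(Y,Z)} \leqs \sum_n \frac{\eabs{n}^{-\kappa}}{\eabs{\tau - E_n}} \lesssim \Sigma_\kappa(\tau) \lesssim 1.
\end{equation*}
Thus $\cR : \cA_\nu(Y) \to \cA_\nu(Z)$ is bounded.
By \eqref{eq:product} the operator $W \cR$ has small norm on $\cA_\nu(Y)$ when $(\lambda,z)$ is small.
The equation
\begin{equation}\label{eq:fixed}
g_l = W \cR g_l + e^{-s} F_l
\end{equation}
therefore has a unique solution $g_l \in \cA_\nu(Y)$, which is a $C^1$ function of $(\lambda,z)$.
By \eqref{eq:fixed} its support lies in $[-1,S]$.

We claim that
\begin{equation}\label{eq:identify}
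w_l = e^s \cR g_l \quad \text{for } s \leqs S.
\end{equation}
Indeed, by Peetre's inequality the $n$th component of $\wh{\cR g_l}(\tau)$ is $O( \eabs{\tau}^{1-\nu} \eabs{n}^{-\sigma-1} )$.
Hence $e^s \cR g_l \in C(\ro;Q^1)$.
By \eqref{eq:R} and \eqref{eq:fixed} this function satisfies \eqref{eq:source} component by component.
The right hand side of \eqref{eq:source} is then continuous with values in $Q^{-1}$, so the function belongs to $C^1(\ro;Q^{-1})$.
Now \eqref{eq:identify} follows from uniqueness.

\medskip

\emph{Step 4. The transition amplitudes.}
From \eqref{eq:R} and \eqref{eq:identify} we get
\begin{equation}\label{eq:amplitude}
(U_B(T) \psi_l, \psi_n) = - i e^{-i E_n S} \, \Theta_{nl}(\lambda,z),
\qquad
\Theta_{nl}(\lambda,z) = \int_\ro e^{i E_n s} \, e^s (g_l)_n(s) \, \dd s.
\end{equation}
On $[-1,S]$ the function $e^s$ agrees with a test function, so $e^s g_l \in \cA_\nu(Y)$ by \eqref{eq:product}.
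The number $\Theta_{nl}$ is the $n$th component of its Fourier transform at $\tau = E_n$. Hence
\begin{equation*}
|\Theta_{nl}| \lesssim \eabs{n}^{-\nu-\sigma} \| g_l \|_{\cA_\nu(Y)}.
\end{equation*}
Since $\eabs{\omega_{nl}}$ is comparable to $\eabs{n}$, we conclude that $\Theta = (\Theta_{nl})_{(n,l) \in I}$ is a $C^1$ map from a neighborhood of zero in $\ro \times \ell^\infty_\nu(I)$ to $\ell^\infty_{\nu+\sigma}(I)$.

\medskip

\emph{Step 5. The implicit function theorem.}
At $(\lambda,z) = (0,0)$ we have $W = 0$ and $w_l = \chi_2 e^{-i E_l s} \psi_l$. In particular $\Theta(0,0) = 0$.
Differentiate $e^s g_l = W w_l + F_l$ with respect to $z$ at this point.
By \eqref{eq:dW}, and since $\chi_2 = 1$ on the support of $Pz$, the derivative in the direction $z$ is $- (Pz) \, e^{-i E_l s} \, \cD V \psi_l$. Therefore
\begin{equation*}
\big( \partial_z \Theta(0,0) \, z \big)_{nl} = - (\cD V \psi_l, \psi_n) \, \wh{Pz}(\omega_{nl}) = - (\cD V \psi_l, \psi_n) \, z_{nl}.
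\end{equation*}
By Propositions \ref{prop:lower} and \ref{prop:generic} (i), the numbers $\eabs{n}^\sigma |(\cD V \psi_l, \psi_n)|$, $(n,l) \in I$, lie between two positive constants.
So $\partial_z \Theta(0,0)$ is an isomorphism from $\ell^\infty_\nu(I)$ onto $\ell^\infty_{\nu+\sigma}(I)$.

The implicit function theorem gives, for all small $\lambda$, an element $z(\lambda)$ such that $\Theta(\lambda, z(\lambda)) = 0$, and $z(\lambda) \to 0$ as $\lambda \to 0$.
For the corresponding field, \eqref{eq:amplitude} shows that $U_B(T) \psi_l$ lies in the span of $\psi_0, \dots, \psi_l$ for each $l < N$.
A triangular unitary matrix is diagonal, which proves (iii).
By Step 1 we have (i) when $\lambda$ is small enough, and $M_B$ is given by \eqref{eq:monodromy}.

\medskip

\emph{Step 6. General $M$.}
Write $M = R_1 \diag(e^\mu, e^{-\mu}) R_2$ with rotations $R_1$, $R_2$ and $\mu \in \ro$.
Choose an integer $J$ so large that Step 5 applies to $\lambda = \mu/J$ and gives (i).
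On an interval where $b = 1$ each $\psi_l$ is only multiplied by a phase factor.
The classical flow over such an interval is a rotation, and every rotation occurs for a suitable length.
We let one period of $B$ consist of an interval that produces $R_2$, then $J$ periods of the field from Step 5, and finally an interval that produces $R_1$.
All pieces equal $B_0$ near their endpoints, so $B \in C^k(\ro)$, and (i)--(iii) hold.
\end{proof}

\section{The essential spectrum of the Floquet operator}\label{sec:embedded}

It remains to locate the eigenvalues with respect to the rest of the spectrum.
The next proof uses Kato's method of smooth perturbations \cite{KatoSmooth}.

\begin{prop}\label{prop:essential}
If $V$ is admissible and $B \in C^2(\ro)$ is positive, $T$-periodic and resonant, then the essential spectrum of $U_B(T)$ is the unit circle.
\end{prop}

\begin{proof}
It suffices to consider radial functions.
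Let $U^0$ be the Floquet operator for $V = 0$.
It is a metaplectic operator associated with $M_B \otimes I_2$, see \cite[Chapter~4]{Folland}.
By \eqref{eq:resonant} the matrix $M_B$ is conjugate in $\SL(2,\ro)$ to $\pm \diag(e^\mu, e^{-\mu})$ with $\mu \neq 0$.
Up to a phase factor $U^0$ is thus unitarily equivalent to a nontrivial dilation, whose spectrum is the unit circle.
By Weyl's theorem it is enough to show that $U_B(T) - U^0$ is compact.

Let $\zeta_1$, $\zeta_2$ be real solutions of \eqref{eq:hill} with Wronskian one.
Set $a^{-2} = \zeta_1^2 + \zeta_2^2$ and $s = \int_0^t a^2 \, \dd t$.
Then \eqref{eq:lens1} holds, and $[0,T]$ corresponds to an interval $[0,S]$.
Define $K : L^2 \to L^2([0,S];L^2)$ by $K f = G e^{-i s H_0} f$.
On every interval of length $\pi$ we have
\begin{equation*}
\int \| G e^{-i s H_0} f \|^2 \, \dd s = \pi \sum_n |(f,\fy_n)|^2 \, \| G \fy_n \|^2,
\end{equation*}
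so $K$ is compact by Lemma \ref{lem:laguerre} (iii).

Let $v$ solve \eqref{eq:lens3} with $v(0) = f \in Q^1$, and write $a^{-2} V(\cdot/a) = m \, G^2$, where $m$ is bounded.
Duhamel's formula gives
\begin{equation*}
G v(s) = K f(s) - i \int_0^s G e^{-i(s-s_1) H_0} G \, (m G v)(s_1) \, \dd s_1.
\end{equation*}
By Plancherel's theorem, the norm of the integral operator acting on $m G v$ in the space $L^2([0,S], e^{-2 \beta s} \dd s; L^2)$ is at most
\begin{equation*}
\sup_{\tau \in \ro} \sum_n \frac{\| G \fy_n \|^2}{|\tau + i \beta - 2n - 1|}.
\end{equation*}
By H\"older's inequality this tends to zero as $\beta \to \infty$.
Hence $f \mapsto m G v$ extends to a bounded operator from $L^2$ to $L^2([0,S];L^2)$.
Since
\begin{equation*}
v(S) - e^{-i S H_0} f = - i e^{-i S H_0} K^* (m G v),
\end{equation*}
the left hand side is a compact operator applied to $f$.
By Lemma \ref{lem:lens} this operator equals $U_B(T) - U^0$ up to unitary factors.
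\end{proof}

Taking $|\tr M| > 2$ in Theorem \ref{thm:main} we obtain the answer to the question in Section \ref{sec:intro}.

\begin{cor}\label{cor:embedded}
Let $V$ be admissible, for instance $V(x) = c/|x|$ with $c \in \ro \setminus 0$, and let $N \geqs 1$ and $k \geqs 2$.
There is a positive periodic resonant field $B \in C^k(\ro)$ such that $U_B(T)$ has at least $N$ linearly independent eigenfunctions, with eigenvalues embedded in its essential spectrum.
\end{cor}

\begin{rem}\label{rem:sign}
Neither the sign nor the size of $V$ matters.
An arbitrarily weak repulsive potential binds the particle in a suitable resonant field, although $V = 0$ never does.
By the last example in \eqref{eq:examples}, no decay condition on $V$ combined with a finite order of smoothness can exclude bound states for all resonant fields.
\end{rem}

\begin{rem}\label{rem:limits}
The field in Theorem \ref{thm:main} is constructed from $V$, and we make no claim about a prescribed field.
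Condition (iii) of Definition \ref{def:admissible} is essential to the proof, because it gives the matching bounds of Propositions \ref{prop:upper} and \ref{prop:lower}.
We do not know whether Corollary \ref{cor:embedded} holds for potentials in $C^\infty(\ro^2)$.
\end{rem}

\end{document}
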